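\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\M{\mathcal{M}}
\def\F{\mathcal{F}}
\def\ay{\mathbf{i}}
\def\ve{\varepsilon}
\def\fu{\mathfrak{U}}
\def\Qo{\mathsf{Q}_0}
\def\Qc{\mathsf{Q}_c}

\begin{document}

\title[Gamma $=$ kappa by variation of constants]{Gamma $=$ kappa by variation of constants (after Bloch-Vlasenko and Kerr)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Bloch and M. Vlasenko identified the generating series of Frobenius constants with a motivic Gamma function, and M. Kerr determined the exact factor relating the two for polarized variations with all Hodge numbers $1$. We give a short proof of Kerr's formula which needs neither the adjoint operator nor the bracket between its solutions and those of the Picard-Fuchs equation. Both sides are read off from a single primitive of the period vector.
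\end{abstract}
\maketitle

\section{Introduction}\label{SI}

Frobenius \cite{Fr} found the solutions of a differential operator $L$ near a regular singularity by allowing the leading exponent $s$ of a series $\Phi(s,t)$ to vary. Golyshev and Zagier \cite{GZ} carried this series around a conifold point, and recovered the Gamma classes of rank-one Fano threefolds from its monodromy. Bloch and Vlasenko \cite[Thm.~30]{BV} then showed, for a wide class of operators, that the function $\kappa(s)$ recording this monodromy is a Mellin transform up to an elementary factor. For a polarized variation of Hodge structure of weight $n$ and rank $r=n+1$, Kerr \cite[Thm.~8.2]{Ke} sharpened their result to the identity
\begin{equation}\label{main}
\kappa(s)=\frac{\Qo}{\Qc}\,\frac{(2\pi\ay)^n s^r}{(1-e^{2\pi\ay s})^r}\,\Gamma_c(s),
\end{equation}
in which $\Gamma_c$ is the \emph{conifold Gamma} and $\Qo,\Qc$ are intersection numbers.

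The proofs in \cite{BV} and \cite{Ke} both rest on a bracket pairing $L$ with its adjoint $L^{\dagger}$. Kerr's version builds frames dual to the derivatives of two cyclic vectors, shows that $L^{\dagger}$ is conjugate to $L$, differentiates the bracket, and identifies it on periods with the polarization. It then evaluates the derivative of the bracket on a twisted $1$-cycle in two ways. In this note we prove \eqref{main}, with no added hypotheses, without any of these constructions (Theorem \ref{T1}). Only definitions are taken from the two papers.

Here is the argument in outline. Let $\omega$ be the period vector, $Q$ the polarization, and $p$ the normalized product of the Yukawa coupling with the leading coefficient of $L$. We take $s$ to be a number in $(0,1)$ rather than a formal variable, so that the integral
$$v(t):=\int_0^t\frac{\omega(u)}{p(u)}\,u^s\,\frac{du}{u}$$
converges.

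\subsection*{Frobenius deformation}
By Griffiths transversality, $\Phi$ is a multiple of $Q(v,\omega)$.

\subsection*{Kappa series}
Hence the monodromy of $\Phi$ about the conifold point is given by the constant vector $w$ which $v$ acquires there.

\subsection*{Conifold Gamma}
The integrals in $\Gamma_c$ are increments of coordinates of $v$, and they add up to a multiple of one coordinate of $w$.

\medskip

The first step is the classical variation of constants. The use of transversality in it is familiar for normal functions: see \cite{DK}, \cite[\S4.3]{BKV}, the proof of \cite[Thm.~9.7]{Ke}, and \cite{Ke2}. It was also used in \cite{BDFKN} to write banana Feynman integrals as integrals of periods. The way we sum the loops about $0$ comes from the proof of \cite[Prop.~15]{BV}. Our contribution is to apply the first of these devices to $\Phi$ itself, which makes the bracket unnecessary.

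The usual definition of $\kappa$ presupposes that $\Phi$ changes by a multiple of the vanishing period. Our proof does not use this, and as a by-product it tells us exactly when this is so (\S\ref{S4}).

Throughout, $\ay:=\sqrt{-1}$, $D:=t\frac{d}{dt}$ and $x:=e^{2\pi\ay s}$. The analytic continuation of a (scalar or vector-valued) germ $f$ along a loop $\gamma$ is written $\gamma^*f$. Numbered references to \cite{Ke} are to the arXiv version.

\section{The period vector}\label{S1}

Let $\Sigma\subset\PP^1$ be a finite set containing the distinct points $0,c,\infty$. Let $\M$ be a polarized $\QQ$-VHS on $U:=\PP^1\setminus\Sigma$, of weight $n$ and rank $r=n+1$, with $h^{j,n-j}=1$ for $0\leq j\leq n$. Fix a small base point $b>0$, at which we take $\log t$ to be real. Write $V$ for the stalk at $b$ of the dual complex local system, and $T_0,T_c$ for its monodromies along counterclockwise loops $\gamma_0,\gamma_c$ about $0,c$. The polarization gives a nondegenerate, $(-1)^n$-symmetric, monodromy-invariant form $Q$ on $V$. The hypotheses are those of \cite[\S4]{Ke}:
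\begin{itemize}
\item \emph{Maximal unipotent monodromy at $0$.} We have $T_0=e^N$, and a rational basis $\ve_0,\ldots,\ve_n$ of $V$ with $N\ve_0=0$ and $N\ve_j=\ve_{j-1}$ for $j>0$. Put $\Qo:=Q(\ve_0,\ve_n)$.
\item \emph{Conifold monodromy at $c$.} The vector $\delta:=(T_c-I)\ve_0$ spans the image of $T_c-I$. Moreover $T_c\delta=(-1)^r\delta$, $\ker(T_c-I)=\delta^{\perp}$, and $\Qc:=Q(\ve_0,\delta)\neq0$.
\end{itemize}
(Kerr also asks that $\M$ be motivic and that $|c|$ be minimal. We need neither.)

Let $\mu$ be the generator over $\PP^1\setminus\{\infty\}$ of the canonically extended Hodge line $\F^n_e$, scaled so that the period $A:=\langle\ve_0,\mu\rangle$ has $A(0)=1$. The \emph{vanishing period} is $\psi:=\langle\delta,\mu\rangle$. Write the minimal operator annihilating $\mu$ as
$$L=\sum_{i=0}^rq_{r-i}(t)D^i=\sum_{j=0}^dt^jP_j(D),$$
with coprime polynomials $q_i$. Its order is indeed $r$, and its solutions are exactly the periods: the kernel of $\ve\mapsto\langle\ve,\mu\rangle$ is $N$-stable and does not contain $\ve_0$, so it is zero. Since $0$ is a regular singularity, we may take $q_0(0)=1$.

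The \emph{period vector} is the multivalued $V$-valued function $\omega$ defined by $Q(\ve,\omega)=\langle\ve,\mu\rangle$ for all $\ve\in V$. In other words, it is $\mu$ itself, moved to the dual by the polarization. It satisfies
\begin{equation}\label{omega}
L\omega=0,\qquad\gamma_{\sigma}^*\omega=T_{\sigma}^{-1}\omega,\qquad Q(\omega,D^j\omega)=0\quad(0\leq j<n),
\end{equation}
the last because $D^j\mu\in\F^{n-j}$ and $Q(\F^n,\F^1)=0$. The \emph{Yukawa coupling} is the rational function $Y:=Q(\omega,D^n\omega)$. The following facts are standard (cf.~\cite[Prop.~7.1]{Ke}).

\begin{lem}\label{L1}
We have $Y(0)^{-1}=(2\pi\ay)^n\Qo$ and $P_0(D)=D^r$. Every zero of $Y$ in $U$ is a root of $q_0$.
\end{lem}

\begin{proof}
By definition of the canonical extension, $\omega=t^Rh(t)$ with $R:=-N/2\pi\ay$ and $h$ holomorphic at $0$. As $N$ is skew for $Q$, the operator $t^R$ is an isometry, and it fixes $\ve_0$. So $A=Q(\ve_0,h)$ and $Y=Q(h,(D+R)^nh)$. Since $Q(\ve_0,NV)=0$, the normalization $A(0)=1$ says that $\Qo\neq0$ and $h(0)\equiv\ve_n/\Qo$ modulo $NV$. Thus $N^nh(0)=\ve_0/\Qo$, and
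$$(2\pi\ay)^nY(0)=Q(N^nh(0),h(0))=1/\Qo.$$
Putting $t=0$ in $t^{-R}L\omega=0$ gives $P_0(R)h(0)=0$. As $R^nh(0)\neq0$, this forces $P_0=D^r$. Finally, at a point of $U$ where $q_0\neq0$ the Wronskian is nonzero, so $\omega,\ldots,D^n\omega$ is a basis of $V$. Then $\omega$ cannot be orthogonal to all of these vectors, and $Y\neq0$ by \eqref{omega}.
\end{proof}

Set $p:=q_0Y/Y(0)$. As in \cite[\S7]{Ke}, the loops are taken to enclose no extra roots of $q_0$. That is, $\gamma_0$ lies in a disk $\fu_0$ about $0$, and $\gamma_c$ in a simply connected neighborhood $\fu_c$ of $c$, where each $\fu_{\sigma}\setminus\{\sigma\}$ avoids $\Sigma$ and the roots of $q_0$. By the Lemma, $1/p$ is holomorphic on $\fu_0$ and on $\fu_c\setminus\{c\}$.

\section{The kappa series and conifold Gamma}\label{S2}

The \emph{Frobenius deformation} is $\Phi(s,t):=\sum_{k\geq0}A_k(s)t^{k+s}$, where $A_0=1$, $A_k=0$ for $k<0$, and
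$$(k+s)^rA_k=-\sum_{j=1}^dP_j(k+s-j)A_{k-j}\qquad(k\geq1).$$
Since $\deg P_j\leq r$, the $A_k$ grow at most geometrically, locally uniformly in $s\in\CC\setminus\ZZ_{<0}$. So the series converges for small $t$, and
\begin{equation}\label{frob}
L\Phi=s^rt^s,\qquad\gamma_0^*\Phi=x\Phi.
\end{equation}
The differential equation continues $\Phi$ along our loops, holomorphically in $s$. Conditions \eqref{frob} characterize $\Phi$, both for fixed $s\notin\ZZ$ and as a formal series in $s$. Indeed, the difference $\Delta$ of two solutions is a period (or a series of periods), so that $(x-1)^r\Delta=(\gamma_0^*-1)^r\Delta=0$.

Because $t^s$ is single-valued on $\fu_c$, the operator $L$ kills $\gamma_c^*\Phi-\Phi$. Hence
$$\gamma_c^*\Phi-\Phi=Q(\beta(s),\omega)$$
for a unique holomorphic map $\beta\colon\CC\setminus\ZZ_{<0}\to V$. In \cite[Def.~6.1]{Ke} the kappa series is defined by $\gamma_c^*\Phi-\Phi=\kappa\psi$, that is, by $\beta=\kappa\delta$. We use a formula which returns this $\kappa$ whenever it exists, and which always makes sense.

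\begin{defn}\label{D1}
The \emph{kappa series} is
$$\kappa(s):=\frac{Q(T_c\ve_0,\beta(s))}{Q(T_c\ve_0,\delta)}=\frac{(-1)^r}{\Qc}\,Q(T_c\ve_0,\beta(s)).$$
\end{defn}

\noindent The second equality holds because $\delta=(-1)^rT_c\delta$. For the other side of \eqref{main} we write out \cite[Def.~7.3]{Ke}.

\begin{defn}\label{D2}
With $(X-1)^r=\sum_{m=0}^r\lambda_mX^m$, the \emph{conifold Gamma} is the entire function
$$\Gamma_c(s):=\sum_{m=0}^r\lambda_mx^m\int_{\gamma_0^{-m}}\frac{\psi}{p}\,t^s\frac{dt}{t}\;+\;(x-1)^r\int_{\gamma_c}\frac{A}{p}\,t^s\frac{dt}{t},$$
each integrand being continued from its germ at $b$.
\end{defn}

\section{Gamma $=$ kappa}\label{S3}

Fix $s\in(0,1)$, and put
$$\theta:=\frac{\omega}{p}\,t^s\frac{dt}{t},\qquad v(t):=\int_0^t\theta=t^s\int_0^1\frac{\omega(ty)}{p(ty)}\,y^{s-1}dy\qquad(t\in\fu_0\setminus\{0\}).$$
The integral converges since $\omega$ grows logarithmically at $0$. Its second form shows that
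\begin{equation}\label{v0}
\gamma_0^*v=xT_0^{-1}v.
\end{equation}

\begin{lem}\label{L2}
$\Phi=\dfrac{s^r}{Y(0)}\,Q(v,\omega)$.
\end{lem}

\begin{proof}
Put $F:=Q(v,\omega)$. As $Dv=t^s\omega/p$, \eqref{omega} gives $Q(Dv,D^j\omega)=0$ for $j<n$. Therefore
$$D^jF=Q(v,D^j\omega)\quad(j\leq n),\qquad D^rF=Q(v,D^r\omega)+t^sY/p,$$
and so $LF=Q(v,L\omega)+t^sq_0Y/p=Y(0)t^s$. Also $\gamma_0^*F=Q(xT_0^{-1}v,T_0^{-1}\omega)=xF$. Thus $s^rF/Y(0)$ satisfies \eqref{frob}.
\end{proof}

\begin{thm}\label{T1}
Under the hypotheses of \S\ref{S1}, we have the identity of meromorphic functions
$$\kappa(s)=\frac{\Qo}{\Qc}\,\frac{(2\pi\ay)^n s^r}{(1-e^{2\pi\ay s})^r}\,\Gamma_c(s).$$
\end{thm}

\begin{proof}
By analytic continuation it suffices to treat $s\in(0,1)$.

First go around $c$. Since $\gamma_c^*\theta=T_c^{-1}\theta$, the vector
$$w:=T_c\gamma_c^*v-v$$
has derivative zero, so it is constant. By \eqref{omega},
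$$\gamma_c^*Q(v,\omega)=Q(T_c\gamma_c^*v,\omega)=Q(v,\omega)+Q(w,\omega),$$
and Lemma \ref{L2} gives
\begin{equation}\label{beta}
\beta(s)=s^rw/Y(0).
\end{equation}
At $t=b$ we have $\gamma_c^*v=v(b)+\int_{\gamma_c}\theta$. Hence for every $\ve\in V$,
\begin{equation}\label{w}
Q(T_c\ve,w)=\int_{\gamma_c}Q(\ve,\theta)-Q(T_c\ve-\ve,v(b)).
\end{equation}

Now go around $0$. By \eqref{v0} we have $\int_{\gamma_0^{-m}}\theta=(x^{-m}T_0^m-I)v(b)$, so that
$$\sum_m\lambda_mx^m\int_{\gamma_0^{-m}}\theta=(T_0-I)^rv(b)-(x-1)^rv(b)=-(x-1)^rv(b).$$
The integrands in Definition \ref{D2} are $Q(\delta,\theta)$ and $Q(\ve_0,\theta)$. Using \eqref{w}, then \eqref{beta} and Definition \ref{D1}, we get
\begin{align*}
\Gamma_c(s)&=(x-1)^r\Big(\int_{\gamma_c}Q(\ve_0,\theta)-Q(\delta,v(b))\Big)\\
&=(x-1)^r\,Q(T_c\ve_0,w)\;=\;(1-x)^r\,\frac{Y(0)\Qc}{s^r}\,\kappa(s).
\end{align*}
It remains to insert the value of $Y(0)$ from Lemma \ref{L1}.
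\end{proof}

\begin{example}\label{E1}
To check the constants, take the Legendre operator $L=D^2-t(D+\frac12)^2$, with $c=1$, $p=1$ and $A={}_2F_1(\frac12,\frac12;1;t)$. The function $A(t)+\frac{1}{\pi}A(1-t)\log(1-t)$ is holomorphic at $1$. This gives $\psi=-2\ay A(1-t)$ and, on exchanging $t$ with $1-t$, also $N\delta=-4\ve_0$. Hence $\Qc=-4\Qo$. Flattening $\gamma_c$ onto $[b,1]$ in \eqref{w} yields $Q(T_c\ve_0,w)=-\int_0^1\psi\,t^{s-1}dt$, and so
$$\kappa(s)=\pi s^2\int_0^1A(1-t)\,t^{s-1}dt=\frac{\pi\,\Gamma(s+1)^2}{\Gamma(s+\frac12)^2}.$$
This agrees with the hypergeometric formula obtained from asymptotics in \cite[Ex.~6.7]{Ke}.
\end{example}

\begin{rem}\label{R1}
The link with the earlier proof is that $s^rv/Y(0)$ turns out to be the section called $\eta(\Phi)$ in \cite[\S8]{Ke}. Passing from $\Phi$ to $v$ means inverting a Wronskian matrix, which is what brings in dual frames and $L^{\dagger}$. Passing from $v$ to $\Phi$ is just pairing with $\omega$.
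\end{rem}

\section{Special reflection points}\label{S4}

We finish by deciding when $\gamma_c^*\Phi-\Phi$ is a multiple of $\psi$. Theorem \ref{T1} does not depend on this section.

\begin{prop}\label{P1}
We have $\gamma_c^*\Phi-\Phi=\kappa(s)\psi$ for all $s$ if and only if $\langle\ve,\mu\rangle/p$ is holomorphic at $c$ for every $T_c$-invariant $\ve\in V$. In particular, this holds if $p$ does not vanish at $c$.
\end{prop}

\begin{proof}
By \eqref{beta} and analytic continuation, the first condition says that $w\in\CC\delta$ for all $s\in(0,1)$. Equivalently, $Q(\ve,w)=0$ for all such $s$ and all $\ve\in\delta^{\perp}=\ker(T_c-I)$. For such $\ve$ the period $\langle\ve,\mu\rangle$ is single-valued near $c$. It is also $o(|t-c|^{-1})$, since $\mu$ is a section of the canonical extension, and so it is holomorphic at $c$. Let $\sum_{k\geq1}f_k(t-c)^{-k}$ be the (finite) polar part of $\langle\ve,\mu\rangle/p$. By \eqref{w} and the residue theorem,
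$$Q(\ve,w)=2\pi\ay\sum_{k\geq1}f_k\binom{s-1}{k-1}c^{s-k}.$$
The binomial coefficients have distinct degrees in $s$, so this vanishes identically exactly when all $f_k=0$.
\end{proof}

This is the kind of condition which Bloch and Vlasenko impose by working at \emph{special} reflection points \cite[\S3]{BV}, and the residue formula appears in \cite[\S2]{BV}. One has $p(c)\neq0$ in the cases of main interest, namely for self-adjoint $L$ and for nodal degenerations with smooth total space \cite[Prop.~7.1(v),(vi)]{Ke}. The discussion preceding \cite[Def.~6.1]{Ke} treats the condition as automatic. However, it does not follow from the monodromy hypotheses alone.

\begin{example}\label{E2}
The mirror quartic $K3$ family has Picard-Fuchs operator $D_z^3-z(D_z+\frac14)(D_z+\frac12)(D_z+\frac34)$ and Yukawa coupling $C/(1-z)$, with $C\neq0$. Its exponents at $z=1$ are $0,\frac12,1$, so the monodromy there is a reflection, and some invariant period is nonzero at $z=1$.

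Pull back along $z=1-(1-t)^3$. This map is unramified at $t=0$. The monodromy at $c=1$ is the cube of the old reflection, hence the same reflection. The other finite singular points have modulus $\sqrt3$. So all the hypotheses of \cite[\S4]{Ke} hold. The pullback of $\mu$ still generates $\F^n_e$ at $t=1$, since its periods are bounded and an invariant one is nonzero there. But now
$$Y=\Big(\frac{Dz}{z}\Big)^2\frac{C}{1-z}=\frac{9C\,t^2(1-t)}{z^2},$$
so $p(1)=0$, and that invariant period divided by $p$ has a pole. Thus for general $s$, $\gamma_c^*\Phi-\Phi$ is not a multiple of $\psi$. With Definition \ref{D1}, Theorem \ref{T1} covers this case as well.
\end{example}

\begin{rem}\label{R2}
The variant of \eqref{main} in \cite[Rem.~8.6]{Ke} concerns the Frobenius deformation $\Phi^{\dagger}$ of $p^{-1}Lp$, and the Gamma function formed from $\mu$ instead of $\mu/p$. To obtain it, replace $\theta$ by $p\theta$ in \S\ref{S3}. Lemma \ref{L2} becomes $p\Phi^{\dagger}=s^rQ(v,\omega)/Y(0)$, and the proof of Theorem \ref{T1} is unchanged. The residues in Proposition \ref{P1} now all vanish, so $\gamma_c^*\Phi^{\dagger}-\Phi^{\dagger}$ is always a multiple of $\psi/p$.
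\end{rem}

\end{document}
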